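# A short proof of the sharp upper tail for the giant component in scale-free random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorritsma and Zwart found the exact asymptotics of the probability that the largest component of a scale-free inhomogeneous random graph is linearly larger than usual. We give a short, self-contained proof of their theorem. We condition on the weights above $n/\log^3 n$, explore a bounded neighbourhood of each of $\log^2 n$ random vertices, and apply Markov's inequality. The proof quotes no theorem on random graphs or large deviations, and it removes their restriction on the kernel exponent.

## 1. Introduction

### The theorem

Fix $\alpha>1$, $\sigma\in\mathbb R$ and $q\in(0,1]$. Let $W\ge w_0>0$ be a random variable with law $F$ whose tail $\mathbb P(W>w)$ is regularly varying with index $-\alpha$. In particular, $\mathbb EW<\infty$. The graph $G_n$ has vertices $1,\dots,n$ with independent weights $W_1,\dots,W_n$ of law $F$. Given the weights, each pair $uv$ is independently an edge with probability $p(W_u,W_v)$, where

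$$
p(x,w)=q\Big(\frac{\kappa(x,w)}n\wedge1\Big),\qquad \kappa(x,w)=(x\vee w)(x\wedge w)^\sigma .
$$

Let $L_n$ be the number of vertices in a largest component of $G_n$.

Let $T$ be the associated branching process. Its root has weight of law $F$, and the weights of the children of a particle of weight $x$ form a Poisson process with intensity $q\kappa(x,w)F(dw)$. Put $\theta=\mathbb P(|T|=\infty)$ and $H(z)=\mathbb E[z^{|T|};|T|<\infty]$. For $j\ge0$ and $y\in[0,\infty]^j$, define

$$
g_y(w)=\prod_{i=1}^j\big(1-q(y_iw^\sigma\wedge1)\big),\qquad
f(y)=1-\mathbb E\Big[\mathbf 1_{\{|T|<\infty\}}\prod_{u\in T}g_y(W_u)\Big].
$$

We will see that $f(y)$ is the proportion of vertices in the giant when vertices of weights $ny_1,\dots,ny_j$ are present.

The function $f$ is symmetric and nondecreasing, and it is continuous by bounded convergence. Deleting a zero coordinate does not change it. Its maximum on $[0,\infty]^j$ is

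$$
\rho_j=f(\infty,\dots,\infty)=1-H\big((1-q)^j\big),\qquad\text{with }\rho_0=\theta .
$$

If $q<1$, the $\rho_j$ increase strictly to $1$. If $q=1$, then $\rho_1=1$. Finally, put

$$
a_n=n\,\mathbb P(W>n),\qquad \nu_j(dy)=\frac1{j!}\prod_{i=1}^j\alpha y_i^{-\alpha-1}\,dy_i\quad\text{on }(0,\infty)^j .
$$

**Theorem.** *Let $\rho\in(\theta,1)$, and let $h\ge1$ be the integer with $\rho_{h-1}<\rho\le\rho_h$. Then $C:=\nu_h(f\ge\rho)$ is finite, and the following hold as $n\to\infty$.*

*(i) If $\rho<\rho_h$, then $C>0$ and*
$$\mathbb P(L_n>\rho n)\sim C\,a_n^h .$$

*(ii) If $\rho=\rho_h$, then for some $c>0$,*
$$c\,a_n^{h+1}\le\mathbb P(L_n>\rho n)\le(C+o(1))\,a_n^h .$$

For $\sigma<2\alpha-1$, this is the main theorem of Jorritsma and Zwart [1, Theorem 2.1]. In their notation $h=\lceil\mathrm{hubs}(\rho,q)\rceil$, and case (i) is their case "$\mathrm{hubs}(\rho,q)\notin\mathbb N$ or $q=1$". They omit the indicator of $\{|T|<\infty\}$, which makes no difference by Lemma 1 below. Thus $\{f\ge\rho\}$ is their set $\mathcal Y_{\rho,q}(h)$, and $C$ is their constant $C_{\rho,q}$. We have written the upper bound in (ii) so that it also makes sense when $C=0$.

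### Previous work

Bollobás, Janson and Riordan [2] proved the law of large numbers for $L_n$. Andreis, König, Langhammer and Patterson [3] proved a large-deviation principle for the components when the kernel is bounded. Jorritsma, Komjáthy and Mitsche [4] showed, for spatial models, that finitely many vertices of linear weight produce a polynomial upper tail.

To my knowledge, the only existing proof of the sharp asymptotics is that of [1]. (Numbering and descriptions refer to the July 2024 arXiv version.) That proof has four stages.

1. It truncates and discretises the weights, and couples both the graph and the branching process to finite-type versions.
2. It combines [3], [2] and local convergence to get exponential estimates for the giant and for the number of small components of each type.
3. It bounds the number of edges at vertices of intermediate weight, using large deviations of truncated heavy-tailed sums. This step uses $\sigma<2\alpha-1$.
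4. It attaches the vertices of linear weight to the components type by type, and then removes the discretisation.

### What is new

We replace all four stages by one elementary estimate, Proposition 3. Put

$$
m=\lceil\log^2n\rceil,\qquad b=n/\log^3n .
$$

Since $mb=o(n)$, a sequence of $m$ bounded explorations barely changes the conditional law of any undiscovered weight below $b$. Each exploration therefore looks like a fresh copy of $T$, *whatever the earlier ones found*. This bounds the $m$-th moment of the proportion of vertices in large components. Since $m\gg\log n$, Markov's inequality then gives an error probability smaller than every power of $n$, which is all that a polynomial tail requires.

The same explorations give the lower bound, because the vertices of linear weight join the large components together. We never count edges, so every $\sigma\in\mathbb R$ is allowed. That extension is mentioned in [1] as possible with additional technicalities, but is not proved there.

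The statement, the formula for $f$, and the plan of integrating over the largest weights are from [1], as is the argument for Lemma 2(a). Comparing an exploration with a branching process is classical; see [2]. Deducing a tail bound from the chance that a whole random sample succeeds is also a known device; see Impagliazzo and Kabanets [5]. The red vertices below play the role of the ghost field in percolation [6].

## 2. Two facts about the branching process

For every $k\ge w_0$ there is $K=K(k)<\infty$ such that

$$
w/K\le\kappa(x,w)\le Kw\qquad\text{for } w_0\le x\le k,\ w\ge w_0. \tag{1}
$$

Indeed, $\kappa(x,w)/w$ equals $x^\sigma$ for $w\ge k$, and it is positive and continuous on $[w_0,k]^2$. In particular, a particle of weight $x$ has a finite mean number of children, which we denote by $\lambda(x)$.

**Lemma 1.** *Let $j\ge1$ and $y\in(0,\infty)^j$. Almost surely on $\{|T|=\infty\}$, we have $\prod_{u\in T}g_y(W_u)=0$.*

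*Proof.* Choose $k$ with $\mathbb P(W\le k)>0$. By (1) and the symmetry of $\kappa$, a particle of any weight has a child of weight at most $k$ with probability at least $1-\exp(-qw_0\mathbb P(W\le k)/K)>0$. Reveal the offspring of one particle at a time. By the conditional Borel–Cantelli lemma, an infinite $T$ almost surely has infinitely many particles of weight at most $k$. Since $\sup_{[w_0,k]}g_y<1$, the product vanishes. ∎

**Lemma 2.** *Let $\rho$ and $h$ be as in the Theorem.*

*(a) There are $\varepsilon_0,\delta_0>0$ such that $\rho_{h-1}<\rho-\varepsilon_0$ and $\{y\in(0,\infty)^h:f(y)\ge\rho-\varepsilon_0\}\subset(\delta_0,\infty)^h$. In particular, $C<\infty$.*

*(b) If $\rho<\rho_h$, then $\nu_h(f=\rho)=0$.*

*Proof.* (a) If some coordinate of $y$ is at most $\delta$, then $f(y)\le f(\delta,\infty,\dots,\infty)$. As $\delta\downarrow0$, this bound decreases to $\rho_{h-1}<\rho$.

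(b) By polar coordinates, it suffices to show that each ray from the origin meets $\{f=\rho\}$ at most once. Suppose that $f(y)=f(ty)=\rho$ with $t>1$. Since $g_{ty}\le g_y$, keeping only the event $\{|T|=1\}$ gives

$$
0=f(ty)-f(y)\ge\mathbb E\big[e^{-\lambda(W)}\big(g_y(W)-g_{ty}(W)\big)\big].
$$

So $g_y(W)=g_{ty}(W)$ almost surely. If $q<1$, all factors of these two products are positive. If $q=1$, then $h=1$ and each product has a single factor. In both cases corresponding factors must agree, which forces $y_iW^\sigma\ge1$ almost surely for every $i$.

The offspring intensities are absolutely continuous with respect to $F$. Hence, almost surely, $g_y(W_u)=(1-q)^h$ for all $u\in T$. This gives $f(y)=\rho_h>\rho$, a contradiction. ∎

## 3. The giant, given the hubs

Recall that $m=\lceil\log^2n\rceil$ and $b=n/\log^3n$. Call a vertex a *hub* if its weight exceeds $b$, and *ordinary* otherwise. For $y\in(b/n,\infty)^j$, let $\mathbb P_y$ be the law of $G_n$ given that the hubs are exactly $1,\dots,j$ and have weights $ny_1,\dots,ny_j$.

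Under $\mathbb P_y$, the $n-j$ ordinary weights are independent with law $F_n=\mathbb P(W\in\cdot\mid W\le b)$. Colour an ordinary vertex *red* if it is adjacent to a hub. Given the weights, the colours and the edges between ordinary vertices are all independent, and $v$ is red with probability exactly $1-g_y(W_v)$.

**Proposition 3.** *Fix $j\ge0$ and $\varepsilon,\delta>0$. There is $c>0$ such that, for all large $n$ and all $y\in(b/n,\infty)^j$:*

*(a) $\mathbb P_y\big(L_n>(f(y)+\varepsilon)n\big)\le e^{-cm}$;*

*(b) $\mathbb P_y\big(L_n<(f(y)-\varepsilon)n\big)\le e^{-cm}$, provided that $j\ge1$ and $\min_iy_i\ge\delta$.*

*Proof.* **Step 1: one exploration of $T$.** Given $T$, colour each particle $u$ red independently with probability $1-g_y(W_u)$. Then $1-f(y)$ is the probability that $T$ is finite and has no red particle.

For an integer $k\ge w_0$, explore $T$ breadth-first as follows. *Discover* the root, and then *scan* the discovered vertices in order of discovery. Discovering a vertex reveals its weight and colour. Scanning a vertex discovers its children one at a time, in uniformly random order. *Abort* at once, even in the middle of a scan, on discovering a vertex of weight greater than $k$ or a $(k+1)$-st vertex.

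Call the exploration *red* if it discovers a red vertex. Call it *closed* if it is neither red nor aborted.

The discovered set $D_k$ does not depend on the colours. Using the same orders for every $k$, we have $D_k\uparrow T$ as $k\to\infty$, and the exploration of a finite $T$ is not aborted once $k$ is large. Write $g_\delta$ for $g_y$ with the single coordinate $\delta$. By Lemma 1 and bounded convergence,

$$
\eta_k:=\mathbb P(|T|<\infty,\text{ aborted})+\mathbb E\Big[\mathbf 1_{\{|T|=\infty\}}\prod_{u\in D_k}g_\delta(W_u)\Big]\longrightarrow0 .
$$

Fix $k$ with $\eta_k\le\varepsilon/4$, noting that this choice does not depend on $y$. Then

$$
\mathbb P(\text{not closed})\le f(y)+\varepsilon/4. \tag{2}
$$

Under the hypothesis of (b) we have $g_y\le g_\delta$, so also

$$
\mathbb P(\text{not red})\le1-f(y)+\varepsilon/4. \tag{3}
$$

**Step 2: $m$ explorations of the graph.** Run $m$ such explorations, one after another, in the graph on the ordinary vertices. Their roots are independent uniform ordinary vertices, chosen independently of the graph.

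To scan $u$, test the as yet untested pairs $uv$, with $v$ ordinary, one at a time in uniformly random order. Discover $v$ whenever $uv$ is an edge. There is one extra rule: abort if the root, or the endpoint $v$ of an edge just found, has already been discovered in this or an earlier exploration.

**Claim.** *Given the first $i-1$ explorations, the probabilities that the $i$-th is closed, or red, differ by $o(1)$ from those for $T$. The error is uniform in $y$, in $i\le m$ and in the history.*

All estimates in the proof of the Claim are uniform in this sense. At any moment, at most $(k+1)m$ vertices have been discovered. At most $km$ have been wholly or partly scanned, and these have weight at most $k$. By (1), for large $n$,

$$
p(x,w)=q\kappa(x,w)/n\le Kb/n\qquad\text{for }x\le k,\ w\le b. \tag{4}
$$

Given all the weights, each test and each revealed colour contributes one factor to the likelihood of the history. The weight $w$ of an undiscovered vertex $v$ enters only through the tests involving $v$, all of which were negative. Together they contribute

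$$
\prod_{u:\ uv\text{ tested}}\big(1-p(W_u,w)\big)\in\big[\,1-kmKb/n,\ 1\,\big].
$$

Since $mb/n\to0$, Bayes' formula shows that, given the history, the undiscovered weights are independent with laws

$$
F_v(dw)=(1+o(1))\,\mathbf 1_{\{w\le b\}}F(dw),\qquad\text{uniformly in }v\text{ and }w. \tag{5}
$$

Given these weights as well, the untested pairs and unrevealed colours have their original independent laws.

A new root has already been discovered with probability $O(m/n)$. Otherwise, by (5), the law of its weight is within $o(1)$ of $F$ in total variation.

Now consider the start of a scan of a vertex $u$ of weight $x\le k$. By (4), the probability that some untested pair joins $u$ to a discovered vertex is $O(mb/n)=o(1)$. All pairs $uv$ with $v$ undiscovered are still untested. Each such $v$ independently contributes at most one point to the point process of weights of neighbours of $u$. This contribution has intensity $p(x,w)F_v(dw)$, of total mass $\pi_v=O(\mathbb EW/n)$.

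A Bernoulli and a Poisson variable of mean $\pi_v$ can be coupled to differ with probability at most $\pi_v^2$ (Le Cam's coupling). So, except with probability $\sum_v\pi_v^2=O(1/n)$, the weights of the undiscovered neighbours of $u$ coincide with a Poisson process of intensity

$$
\sum_{v\text{ undiscovered}}p(x,w)F_v(dw)=(1+o(1))\,\mathbf 1_{\{w\le b\}}\,q\kappa(x,w)F(dw).
$$

By (1), this intensity differs from $q\kappa(x,w)F(dw)$ by at most $o(1)\,\mathbb EW+K\,\mathbb E[W;W>b]=o(1)$ in total variation. The corresponding Poisson processes can therefore be coupled to agree with probability $1-o(1)$.

Given the weights, the colours and the order of discovery follow the same rules in the graph as in $T$. An exploration consists of a root and at most $k$ scans, so applying these couplings in turn proves the Claim.

**Step 3: Markov's inequality.** Let $X$ be the proportion of ordinary vertices whose component in $G_n$ has more than $k$ vertices. Let $Z$ be the proportion of ordinary vertices whose component contains no hub.

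A closed exploration discovers an entire component of $G_n$, of size at most $k$. Indeed, its vertices are fully scanned and none is red. Any pair involving one of them that was tested in an earlier exploration is a non-edge, since otherwise that vertex would have been discovered then.

Given the graph, $X^m$ is the probability that all $m$ roots lie in components with more than $k$ vertices. Hence the Claim and (2) give, for large $n$,

$$
\mathbb E_yX^m\le\mathbb P_y(\text{no exploration is closed})\le\big(f(y)+\varepsilon/3\big)^m .
$$

The root of a red exploration is connected to a hub. So under the hypothesis of (b), the Claim and (3) give

$$
\mathbb E_yZ^m\le\mathbb P_y(\text{no exploration is red})\le\big(1-f(y)+\varepsilon/3\big)^m .
$$

Put $r=(3+\varepsilon)/(3+2\varepsilon)<1$. Since $0\le f\le1$, Markov's inequality yields, respectively,

$$
\mathbb P_y\big(X>f(y)+2\varepsilon/3\big)\le r^m,\qquad
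\mathbb P_y\big(Z>1-f(y)+2\varepsilon/3\big)\le r^m .
$$

Part (a) follows because $L_n\le\max\{k,\,Xn+j\}$.

For (b), each ordinary vertex is independently adjacent to all $j$ hubs with probability at least $\int q^j(\delta w^\sigma\wedge1)^jF_n(dw)$, which is bounded away from $0$. So, except with probability exponentially small in $n$, the hubs have a common neighbour. In that case $L_n\ge(1-Z)(n-j)$, and (b) follows. ∎

## 4. Proof of the Theorem

Let $J$ be the number of hubs. By regular variation, both $a_n$ and $n\mathbb P(W>b)$ are of the form $n^{1-\alpha+o(1)}$. Therefore

$$
\mathbb P(J>h)\le\big(n\mathbb P(W>b)\big)^{h+1}=o(a_n^h),\qquad e^{-cm}=o(a_n^h). \tag{6}
$$

For $j\ge1$, symmetry gives

$$
\mathbb P(L_n>\rho n,\ J=j)=a_n^j\int\mathbb P_y(L_n>\rho n)\,\nu_{n,j}(dy), \tag{7}
$$

where $\nu_{n,j}$ is the measure on $(b/n,\infty)^j$ defined by

$$
\nu_{n,j}(dy)=n^{-j}\binom nj\,\mathbb P(W\le b)^{n-j}\prod_{i=1}^j\frac{\mathbb P(W/n\in dy_i)}{\mathbb P(W>n)} .
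$$

The factor before the product tends to $1/j!$, and $\mathbb P(W>tn)/\mathbb P(W>n)\to t^{-\alpha}$ for every $t>0$. So for every $\delta>0$,

$$
\nu_{n,j}\to\nu_j\quad\text{weakly, as finite measures on }(\delta,\infty)^j. \tag{8}
$$

**Upper bound.** Let $0<\varepsilon<\varepsilon_0$, with $\varepsilon_0$ from Lemma 2(a). By Proposition 3(a), configurations with at most $h$ hubs and $f(y)<\rho-\varepsilon$ contribute at most $e^{-cm}$ to $\mathbb P(L_n>\rho n)$. These include all configurations with fewer than $h$ hubs, because $\rho_{h-1}<\rho-\varepsilon$. By (6) and (7),

$$
a_n^{-h}\,\mathbb P(L_n>\rho n)\le\nu_{n,h}(f\ge\rho-\varepsilon)+o(1).
$$

The set $\{f\ge\rho-\varepsilon\}$ is a closed subset of $(\delta_0,\infty)^h$. Apply (8) and the portmanteau theorem, and then let $\varepsilon\downarrow0$. This gives

$$
\limsup_{n\to\infty}a_n^{-h}\,\mathbb P(L_n>\rho n)\le\nu_h(f\ge\rho)=C. \tag{9}
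$$

**Lower bound.** Let $j\ge1$ and $\varepsilon,\delta>0$. By Proposition 3(b), $\mathbb P_y(L_n>\rho n)\to1$ uniformly on the open set $\{y\in(\delta,\infty)^j:f(y)>\rho+\varepsilon\}$. Apply (7), (8) and the portmanteau theorem, and then let $\varepsilon,\delta\downarrow0$. This gives

$$
\liminf_{n\to\infty}a_n^{-j}\,\mathbb P(L_n>\rho n)\ge\nu_j(f>\rho). \tag{10}
$$

If $\rho<\rho_j$, the right-hand side is positive, because by continuity $f>\rho$ on $(t,\infty)^j$ for large $t$.

**Conclusion.** If $\rho<\rho_h$, then $\nu_h(f>\rho)=C$ by Lemma 2(b). So (9), together with (10) for $j=h$, proves (i). If $\rho=\rho_h$, then $q<1$ and hence $\rho<\rho_{h+1}$. So (9), together with (10) for $j=h+1$, proves (ii). ∎
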